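\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Sharp Bounds on the Effect of Partial Absorption\\ on Searches with Resetting or Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For diffusion with Poissonian resetting and a point target, partial absorption with velocity $a$ is known to add $1/(ap)$ to the mean first-passage time $T_\infty$, where $p$ is the stationary density at the target. Here the relation between these quantities is determined for an arbitrary search started in its stationary state, whatever the resetting protocol, target or dimension. If the search is Markovian and absorption can occur in $n$ states, the mean time to absorption (MTA) is shown to obey $T\ge T_\infty\coth[(n/2)\ln(1+2apT_\infty/n)]$. For $n=1$ this is the additive law, with equality. For $n\ge2$ every value allowed by the inequality occurs. The limiting form $T\ge T_\infty\coth(apT_\infty)$ holds with no Markov assumption, so the MTA can fall to $0.654\ldots$ times the additive prediction and no further. Sharp bounds are also obtained for the decay of the survival probability, for the MTA at two different velocities, and for Poissonian resetting with a start at the resetting position.
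\end{abstract}

\section{Introduction}

A random search has two stages: the searcher must reach its target, and it must then recognise it or react with it. Stochastic resetting speeds up the first stage by cutting off unproductive excursions, and it drives the searcher to a nonequilibrium stationary state \cite{EM,review}. The second stage may require many encounters, and is usually modelled by a partially absorbing target.

Whitehouse, Evans and Majumdar \cite{WEM} solved the combined problem for diffusion on a line, with Poissonian resetting and a sink $a\delta(x)$. Their central result is that the mean time to absorption (MTA) is
\begin{equation}\label{additive}
 T=T_\infty+\frac{1}{ap}\;,
\end{equation}
where $T_\infty$ is the mean first-passage time and $p$ is the stationary density at the target when absorption is switched off. This is a counterpart of the Collins--Kimball rule of reaction kinetics, by which transport and reaction times add \cite{CK}.

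Exact solutions with resetting have since been found for extended targets \cite{SB}, gated targets \cite{MB} and diffusion with drift \cite{Mazzolo}. Gu\'erin et al.\ \cite{GDBV} used Kac's return-time theorem to derive the additive form for any Markovian walk with a single reactive site. When there are several sites or internal states, or when the motion has memory, successive encounters are correlated and \eqref{additive} fails in general. Variational bounds are then available under detailed balance \cite{Doi,PW}, which resetting usually violates. There are also approximate theories for Gaussian walkers with memory \cite{GLBV,MG}. To our knowledge, no sharp relation between $T$, $T_\infty$ and $ap$ is known for a general search.

In this paper we find that relation. For a Markovian search with $n$ target states, started in its stationary state, we prove
\begin{equation}\label{intro}
 T\;\ge\;T_\infty\coth\left[\frac n2\ln\left(1+\frac{2apT_\infty}{n}\right)\right].
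\end{equation}
The right hand side reduces to \eqref{additive} at $n=1$, and its limit as $n\to\infty$ bounds the MTA of every stationary search. For $n\ge2$ we show that \eqref{intro} is the only constraint linking the three quantities. The closest mathematical antecedents are the theorems of Aldous and Shepp \cite{AS} and O'Cinneide \cite{OC}, by which the Erlang law is the least variable lifetime of an $n$-state Markov chain. O'Cinneide's theorem gives \eqref{intro} in the special case of independent encounters at equal intervals, and our extremal searches are built from the same Erlang laws. The main task here is to show that no pattern of correlations can do better.

Section 2 sets up the model and its dimensionless variables. Section 3 bounds the Laplace transform and the decay rate of the survival probability. Section 4 deduces \eqref{intro}, proves that it is sharp, and compares different absorption velocities. Section 5 treats searches that start from the resetting position, and section 6 concludes.

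\section{Model}

We run the search without absorption and record the \emph{exposure} $L(t)$ of the searcher to the target during $(0,t]$. Absorption occurs when $aL(t)$ first exceeds an independent exponential variable of unit mean. The survival probability and the MTA are therefore
\begin{equation}\label{model}
 q(t)=\av{\e^{-aL(t)}},\qquad T=\int_0^\infty q(t)\,\D t\;.
\end{equation}
For a searcher at $X(t)$ and a sink $aV(x)$ one has $L(t)=\int_0^tV(X(t'))\,\D t'$, and the model of \cite{WEM} is $V=\delta$. For a radiation boundary condition $L$ is the boundary local time. For a gated target it accumulates only while the gate is open. For a team of searchers, interacting or not, the exposures add. We allow $L$ to have jumps.

\subsection{Stationary searches}

We call the search \emph{stationary} if the nonnegative random measure $\D L$, defined on the whole time axis, has a law invariant under time shifts. For $t<0$, $-L(t)$ is the exposure during $(t,0]$. We set
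\begin{equation}
 p=\av{L(1)},\qquad T_\infty=\av{\inf\{t>0:L(t)>0\}},
\end{equation}
and assume that both are positive and finite. For a point sink, $p$ is the stationary density at the target.

A \emph{gap} is a maximal open time interval without exposure. Let $J$ be the length of the gap containing time $0$, with $J=0$ if there is none. By stationarity, time $0$ is uniformly placed in its gap, independently of the trajectory as seen from the end of the gap \cite{BB}. The first-passage time is thus $UJ$, with $U$ uniform on $[0,1]$, and
\begin{equation}\label{Delta}
 \Delta\equiv\av{J}=2T_\infty\;.
\end{equation}

\subsection{Number of target states}\label{s:states}

Suppose that the search is a strong Markov process whose exposure is a weighted sum of the occupation times, or local times, of finitely many states. If exposure is used as the clock, the current target state and the elapsed physical time form a Markov additive process \cite{Asmussen}. Explicitly, per unit exposure in state $i$,
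\begin{itemize}
\item a time $d_i\ge0$ is spent on the target;
\item excursions of duration $J\ge0$ that end in state $j$ occur at rate $\Pi_{ij}(\D J)$.
\end{itemize}
The total rate $k_{ij}=\int\Pi_{ij}(\D J)$ is finite for $i\ne j$. It may be infinite for $i=j$, as it is for diffusion. We take the chain with rates $k_{ij}$ to be irreducible, with stationary law $\pi_i$.

A stationary search that has such a description with at most $n$ states will be called an \emph{$n$-state search}. At time $0$ it is on the target in state $i$ with probability $p\pi_id_i$, and inside an excursion from $i$ to $j$ of duration $J$ with probability $p\pi_iJ\,\Pi_{ij}(\D J)$. These probabilities sum to one:
\begin{equation}\label{norm}
 p\sum_i\pi_i\Big[d_i+\sum_j\int J\,\Pi_{ij}(\D J)\Big]=1\;.
\end{equation}

The model of \cite{WEM} has $n=1$. Examples with larger $n$ are $n$ point sinks on a line, a target of $n$ sites on a network, and a point sink with a resetting clock of $n$ exponential phases. The dynamics away from the target is unrestricted. By $n=\infty$ we mean an \emph{arbitrary} stationary search, Markovian or not.

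\subsection{Dimensionless variables}

The results involve the combinations
\begin{equation}\label{chi}
 \xi=apT_\infty\;,\qquad \chi_n=\left(1+\frac{2\xi}{n}\right)^{-n},\qquad \chi_\infty=\e^{-2\xi}\;.
\end{equation}
The variable $\xi$ is the ratio of the transport time $T_\infty$ to the reaction time $1/(ap)$. We shall see that $\chi_n$ is the probability that one visit to the target fails in an optimal search.

\section{Survival Probability Calculation}

We study $\tilde q(s)=\int_0^\infty\e^{-st}q(t)\,\D t$ at $s=-\gamma\le0$, since this range controls both the MTA and the long-time decay. We fix $\gamma\ge0$ with $\tilde q(-\gamma)<\infty$ and define
\begin{equation}\label{f}
 f(t)=\int_0^t\e^{\gamma t'}\D t'\;,\qquad\mbox{so that}\qquad f(t+w)=f(t)+\e^{\gamma t}f(w)\;.
\end{equation}
If $\tau$ is the absorption time then $\tilde q(-\gamma)=\av{f(\tau)}$. For the MTA only the case $\gamma=0$, $f(t)=t$, is needed. The function $f$ is increasing and convex, and $\ln f$ is concave because $f'/f=\gamma+1/f$.

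Let $h_n(\rho)=n(\rho^{1/n}-1)$, which decreases with $n$ to $h_\infty(\rho)=\ln\rho$. For $w>0$ and $J\ge0$ put
\begin{equation}\label{Phi}
 \Phi_n(w,J)=\frac1J\,h_n\!\left(\frac{f(w+J)}{f(w)}\right)
 =\int_0^1\frac{\e^{\gamma(w+zJ)}\,\D z}{f(w)^{1/n}f(w+zJ)^{1-1/n}}\;,
\end{equation}
where the integral gives $\Phi_n(w,0)=f'(w)/f(w)$. The logarithm of the integrand is convex in $(w,J)$, so $\Phi_n$ is jointly convex.

We now construct a positive random variable $w$, with $(w,J)$ independent of $U$, such that
\begin{equation}\label{key}
 \tilde q(-\gamma)=\av{f(w+UJ)},\qquad ap\ge\av{\Phi_n(w,J)}.
\end{equation}
We do this first for $n=\infty$ and then for finite $n$.

\subsection{Arbitrary stationary searches}

Along each trajectory define
\begin{equation}
 Y(t)=\int_t^\infty\e^{\gamma t'-aL(t')}\D t'\;,\qquad y(t)=\e^{-\gamma t+aL(t)}\,Y(t)\;.
\end{equation}
The process $y(t)$ is stationary with mean $\tilde q(-\gamma)$. The function $\ln Y$ is absolutely continuous with derivative $-1/y$, so
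\begin{equation}
 \int_0^1\frac{\D t}{y(t)}=aL(1)-\gamma+\ln y(0)-\ln y(1)\;.
\end{equation}
Since $-aL(1)\le\ln y(0)\le y(0)$, the two logarithms have finite and equal means. Averaging gives the identity
\begin{equation}\label{harmonic}
 ap=\av{\gamma+\frac1{y(0)}},
\end{equation}
which is an instance of the rate conservation principle \cite{BB}.

Now write $y(t)=f(W(t))$. Inside a gap $\dot y=-1-\gamma y$, which means that $\dot W=-1$. Let $w>0$ be the limit of $W$ on approaching the end of the gap containing $0$, with $w=W(0)$ if $J=0$. Then $W(0)=w+UJ$, which gives the first relation in \eqref{key}. The right hand side of \eqref{harmonic} is the mean of $f'/f$ at $w+UJ$. Averaging over $U$ turns it into $\av{\Phi_\infty(w,J)}$, so the second relation holds with equality.

\subsection{Searches with $n$ target states}

Let $y_i=f(w_i)$ be the mean of $f(\tau)$ for a search started in target state $i$. At least one $y_i$ is finite, and by irreducibility all are finite and positive. Conditioning on the first infinitesimal amount of exposure, and using \eqref{f}, gives the backward equation
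\begin{equation}\label{backward}
 ay_i=d_if'(w_i)+\sum_j\int\Pi_{ij}(\D J)\,\big[f(w_j+J)-y_i\big]\;.
\end{equation}
We take $w=w_j$, where $j$ is the state in which the gap containing $0$ ends, or the current state if $J=0$. The first relation in \eqref{key} follows from the Markov property and \eqref{f}.

For the second we multiply \eqref{backward} by $p\pi_i/y_i$ and sum over $i$. With $\rho=f(w_j+J)/f(w_j)\ge1$ this gives
\begin{equation}\label{sum}
 ap=\sum_ip\pi_id_i\,\Phi_n(w_i,0)+\sum_{i,j}p\pi_i\int\Pi_{ij}(\D J)\left[\frac{y_j}{y_i}\,\rho-1\right].
\end{equation}
We claim that replacing every square bracket by $h_n(\rho)$ cannot increase the total. For the terms with $i=j$ this is just $\rho-1\ge h_n(\rho)$.

For $i\ne j$, the fluxes $p\pi_ik_{ij}$ into and out of each state balance. They are therefore a sum of constant flows round simple cycles, as one sees by repeatedly finding a cycle of positive fluxes and subtracting its smallest flux. A simple cycle has length $m\le n$. On each of its edges $e=(i\to j)$ draw a duration from $\Pi_{ij}/k_{ij}$, and call the resulting ratio $\rho_e$. The product of $y_j/y_i$ round the cycle is $1$, so
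\begin{equation}\label{cycle}
 \sum_e\left[\frac{y_j}{y_i}\,\rho_e-1\right]\ge h_m\Big(\prod_e\rho_e\Big)\ge h_n\Big(\prod_e\rho_e\Big)\ge\sum_eh_n(\rho_e)\;.
\end{equation}
The first step is the inequality of arithmetic and geometric means, and the second uses $m\le n$. The third is $\prod_e(1+t_e)-1\ge\sum_et_e$ with $t_e=\rho_e^{1/n}-1\ge0$. Averaging over the durations and summing over the cycles, weighted by their flows, proves the claim.

Finally $h_n(\rho)=J\,\Phi_n(w_j,J)$. After the replacement, the weights in \eqref{sum} are exactly the stationary probabilities of section \ref{s:states}. This proves \eqref{key}.

\subsection{Laplace transform and decay rate}

The mean $\bar w=\av w$ is finite because $w\le f(w+UJ)$. By \eqref{key}, \eqref{Delta} and Jensen's inequality,
\begin{equation}\label{jensen}
 ap\ge\Phi_n(\bar w,\Delta)\;,\qquad\mbox{that is,}\qquad \chi_nf(\bar w+\Delta)\le f(\bar w)\;.
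\end{equation}
Using \eqref{f}, this reads $(1-\chi_n\e^{\gamma\Delta})f(\bar w)\ge\chi_nf(\Delta)$. In particular $\chi_n\e^{\gamma\Delta}<1$. Since $f$ is convex, \eqref{key} also gives $\tilde q(-\gamma)\ge\int_0^1f(\bar w+z\Delta)\,\D z$. Expanding the integrand by \eqref{f} we obtain, for all $1\le n\le\infty$,
\begin{equation}\label{qbound}
 \tilde q(-\gamma)\;\ge\;\frac1\Delta\int_0^\Delta f(t)\,\D t+\frac{f(\Delta)^2}{\Delta}\,\frac{\chi_n}{1-\chi_n\e^{\gamma\Delta}}\;.
\end{equation}

We have also shown that $\tilde q(-\gamma)$ must diverge once $\chi_n\e^{\gamma\Delta}\ge1$. The decay rate $\lambda=\liminf_{t\to\infty}[-t^{-1}\ln q(t)]$ therefore satisfies
\begin{equation}\label{decay}
 \lambda\le\frac{n}{2T_\infty}\ln\left(1+\frac{2apT_\infty}{n}\right).
\end{equation}
For $n=\infty$ this is the elementary bound $\lambda\le ap$. For finite $n$ it is strictly stronger, and grows only logarithmically with $a$.

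\section{Mean Time to Absorption}

Setting $\gamma=0$ in \eqref{qbound} gives our main result,
\begin{equation}\label{main}
 T\;\ge\;T_\infty\,\frac{1+\chi_n}{1-\chi_n}\;,\qquad 1\le n\le\infty\;,
\end{equation}
which is \eqref{intro}. (It holds trivially if $T=\infty$.) For $n=1$, equations \eqref{backward} and \eqref{norm} give $y_1=1/(ap)$. Hence \eqref{main} is then an equality and we recover \eqref{additive}. At the other extreme, every stationary search obeys
\begin{equation}\label{coth}
 T\ge T_\infty\coth(apT_\infty)\;.
\end{equation}

A simpler consequence shows how additivity is lost as $n$ grows. For $\gamma=0$ the denominator in \eqref{Phi} is a weighted geometric mean, so it is at most $w+(1-1/n)zJ$. By Jensen's inequality in $z$, $1/\Phi_n(w,J)\le w+(1-1/n)J/2$. Since $\bar w=T-T_\infty$, \eqref{jensen} yields
\begin{equation}\label{linear}
 T\ge\frac1{ap}+\frac{T_\infty}{n}\;.
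\end{equation}
These are also the first two terms of the expansion of the right hand side of \eqref{main} for weak absorption.

\subsection{Minimisation of the MTA with respect to the search process}\label{s:min}

To see that the bounds are sharp, consider a \emph{pulsed search}. Its exposure arrives in instantaneous pulses at times $(U+k)\Delta$, for integer $k$, and the pulse sizes $\Lambda>0$ are independent and identically distributed with mean $b$. Then $T_\infty=\Delta/2$ and $p=b/\Delta$, so any $T_\infty$ and $p$ can be prescribed, and $ab=2\xi$. Each pulse fails with probability $\chi=\av{\e^{-a\Lambda}}$. Summing over the geometric number of failures, $\tilde q(-\gamma)$ equals the right hand side of \eqref{qbound} with $\chi$ in place of $\chi_n$ whenever $\chi\e^{\gamma\Delta}<1$. In particular
\begin{equation}\label{pulsed}
 T=T_\infty\,\frac{1+\chi}{1-\chi}\;.
\end{equation}

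If $\Lambda$ is the lifetime of a Markov chain on $n$ states, this is an $n$-state search. It has $d_i=0$, the transitions of the chain are excursions of zero duration, and the end of a lifetime starts an excursion of duration $\Delta$. Choosing $\Lambda$ to be a sum of $n$ independent exponentials of mean $b/n$ gives $\chi=\chi_n$, and choosing $\Lambda=b$ gives $\chi=\chi_\infty$. These searches attain \eqref{qbound}, \eqref{decay} and \eqref{main} for all $a$ simultaneously.

For $n\ge2$ all larger values of $T$ occur too. Shifting the mean $b$ continuously onto one of the $n$ exponentials raises $\chi$ from $\chi_n$ to $1/(1+ab)$. Next, mix two exponentials of means $b\epsilon$ and $b/\epsilon$ with weights $1/(1+\epsilon)$ and $\epsilon/(1+\epsilon)$. The mean is still $b$, and $\chi$ moves continuously from $1/(1+ab)$ towards $1$ as $\epsilon$ falls from $1$ to $0$. The case $n=\infty$ follows because $\chi_n\to\chi_\infty$. Thus \emph{for given $a$, $p$, $T_\infty$ and $2\le n\le\infty$, the possible finite values of the MTA are exactly those that satisfy \eqref{main}}.

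The smallest possible ratio of the MTA to the additive prediction \eqref{additive} is therefore
\begin{equation}
 c_n=\min_{\xi>0}\ \frac{\xi}{1+\xi}\,\frac{1+\chi_n}{1-\chi_n}\;,\qquad
 c_1=1\;,\quad c_2=2\sqrt2-2\;,\quad c_\infty\simeq0.654\;.
\end{equation}
For $n=2$ the minimum lies at $\xi=\sqrt2$. For $n=\infty$ it lies at the positive root of $\sinh2\xi=2\xi(1+\xi)$, namely $\xi\simeq1.152$.

The optimum can be approached by ordinary diffusion with resetting. In the model of \cite{WEM}, let the particle reset to the target position at rate $r$. The exposure between two resets is then exponential with mean $1/(2\sqrt{rD})$, where $D$ is the diffusion constant. After every $n$th such interval, hold the particle away from the target for a refractory period $\Delta$ (refractory periods were studied in \cite{refractory}). This is an $n$-state search. As $\Delta\to\infty$ the time spent diffusing becomes negligible, and the ratio of the two sides of \eqref{main} tends to $1$.

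\subsection{Dependence of the MTA on the absorption velocity}

The bound \eqref{coth} compares a finite velocity with an infinite one. We now strengthen it to a comparison of any two velocities, for an arbitrary stationary search with $T(a)<\infty$ for all $a>0$. Let
\begin{equation}
 R=apT\;,\quad Q=-a^2p\,\frac{\D T}{\D a}\;,\quad R_0(z)=z\coth z\;,\quad Q_0(z)=\frac{z^2}{\sinh^2z}\;.
\end{equation}
By \eqref{coth} we have $R>1$, so there is a unique $u(a)>0$ with
\begin{equation}\label{udef}
 apT(a)=u\coth u\;.
\end{equation}
Differentiation gives
\begin{equation}\label{flow}
 R_0'(u)\,a\frac{\D u}{\D a}=R-Q\;,\qquad R_0'(u)\,u=R-Q_0(u)\;.
\end{equation}
As $R_0'>0$, we will have $0\le a\,\D u/\D a\le u$ once we show that $Q_0(u)\le Q\le R$.

We use $l=aL(t)$ as the independent variable. It tends to $\pm\infty$ with $t$, because $T$ is finite. Let $\sigma(\D l)$ be the time during which $aL(t)$ lies in $\D l$, and define
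\begin{equation}
 y_-(l)=\int_{l'\le l}\e^{l'-l}\sigma(\D l')\;,\qquad y_+(l)=\int_{l'>l}\e^{l-l'}\sigma(\D l')\;.
\end{equation}
For a function $K$ of $y_\pm$ write $[K]=\big\langle\int_0^{aL(1)}K\,\D l\big\rangle$. To evaluate such an average we express $y_\pm$ as integrals over time. Stationarity lets us restrict one of the times to $(0,1]$ and let $l$ range freely instead. Integrating over $l$ then gives $[1]=ap$, $[y_\pm]=1$ and
\begin{equation}\label{moments}
\begin{aligned}
 {}[y_\pm^2]&=\frac12\int_{-\infty}^\infty\av{\e^{-a|L(t)|}}\D t=\frac R{ap}\;,\\
 [y_-y_+]&=\int_0^\infty\av{aL(t)\,\e^{-aL(t)}}\D t=\frac Q{ap}\;.
\end{aligned}
\end{equation}
Since $2y_-y_+\le y_-^2+y_+^2$, we have $Q\le R$.

For the lower bound on $Q$ we first examine
\begin{equation}
 -\frac{Q_0'(z)}{R_0'(z)}=\frac{z}{\sinh z}\cdot\frac{2(z\cosh z-\sinh z)}{\sinh z\cosh z-z}\;.
\end{equation}
In the last fraction, the coefficients of $z^{2k+1}/(2k+1)!$ for $k\ge1$ are $4k$ in the numerator and $4^k$ in the denominator. Their ratio decreases with $k$, so the fraction decreases with $z$. The whole expression therefore decreases from $1$ to $0$. Let $\mu\in(0,1)$ be its value at $z=u$. Then $Q_0+\mu R_0$ has its global minimum at $u$:
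\begin{equation}\label{kappa}
 Q_0(z)+\mu R_0(z)\ge\kappa\equiv Q_0(u)+\mu R\qquad\mbox{for all }z>0\;.
\end{equation}
Letting $z\to0$ shows that $\kappa\le1+\mu$. With $\beta=1/(ap)$ we choose
\begin{equation}
 K=y_-y_++\frac\mu2\,(y_-^2+y_+^2)-\kappa\beta\,(y_-+y_+)+\kappa\beta^2\;.
\end{equation}
By \eqref{moments}, $[K]=\beta\,(Q-Q_0(u))$, so it remains to prove that $[K]\ge0$.

Put $g=(y_++y_-)/2$ and $v=(y_+-y_-)/2$. Then
\begin{equation}
 \D g=v\,\D l\;,\qquad \D v=g\,\D l-\sigma(\D l)\;,\qquad K=H(g)-(1-\mu)v^2\;,
\end{equation}
where $H(g)=(1+\mu)g^2-2\kappa\beta g+\kappa\beta^2\ge\kappa(g-\beta)^2\ge0$. Consider a maximal open interval on which $v>0$. It is almost surely bounded. Otherwise the stationary sequence $g(aL(k))$ would be monotone and non-constant on a half-line, contrary to Poincar\'e recurrence.

Since $v$ has no upward jumps, it starts from $0$ at the left end of the interval, where $g$ has some value $G>0$. Inside the interval $\D(v^2)\le2vg\,\D l=\D(g^2)$, so $v\le\sqrt{g^2-G^2}$. Also $K\,\D l=\{H(g)/v-(1-\mu)v\}\,\D g$, and the expression in braces decreases with $v$. Replacing $v$ by $\sqrt{g^2-G^2}$ therefore gives a lower bound. If $g=G\cosh z$ at the right end, this bound is
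\begin{align}
 \int K\,\D l&\ge G^2(z+\mu\sinh z\cosh z)-2\kappa\beta G\sinh z+\kappa\beta^2z\nonumber\\
 &\ge\kappa z\left(G\,\frac{\sinh z}{z}-\beta\right)^2\ge0\;,
\end{align}
where the second line uses \eqref{kappa}. Intervals on which $v<0$ are handled by reflecting $l$. Outside the two kinds of interval, $K=H\ge0$ almost everywhere.

It follows that there are points $l_1<l_2<\dots$, tending to infinity, with $\int_{l_1}^{l_m}K\,\D l\ge0$. By the ergodic theorem, $k^{-1}\int_0^{aL(k)}K\,\D l$ converges to a variable of mean $[K]$. Because $[\,|K|\,]<\infty$, the $k$th unit time interval contributes only $o(k)$ to the integral of $|K|$. The limit is therefore nonnegative, and so $[K]\ge0$.

Integrating $0\le a\,\D u/\D a\le u$, we conclude that
\begin{equation}\label{two}
 \frac{a}{a'}\,u(a')\le u(a)\le u(a')\qquad\mbox{for }a<a'\;.
\end{equation}
As $a'\to\infty$ we have $u(a')/a'\to pT_\infty$, and the left inequality becomes \eqref{coth}.

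No part of the range \eqref{two} can be excluded. Take a pulsed search with pulses of size $b$, each enlarged by $C/\epsilon$ with probability $\epsilon$. As $\epsilon\to0$, $R(a)\to(1+C/b)R_0(ab/2)$. Given $u'>0$ and $0<b\le2u'/a'$, choose $C\ge0$ so that the limit of $R(a')$ is $R_0(u')$. The limit of $R(a)$ is then $R_0(u')R_0(ab/2)/R_0(a'b/2)$. As $b$ decreases to $0$, this runs continuously from $R_0(au'/a')$ to $R_0(u')$. Hence \eqref{two} describes exactly the closure of the set of attainable pairs.

\section{Searches Started from the Resetting Position}

Some restriction on the initial state is unavoidable. A search started just before a very large pulse has an MTA far below $T_\infty+1/(ap)$. Here we consider the start most often used in the resetting literature, immediately after a reset. We denote the corresponding MTA by $T_0(a)$.

\subsection{Poissonian resetting of an arbitrary process}

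Let an arbitrary process be restarted afresh, together with all its internal variables, at constant rate $r$. Let $\Lambda$ be the exposure between two resets, so that $p=r\av\Lambda$. The first interval is survived with probability $\av{\e^{-a\Lambda}}$, and the mean time spent alive in it is $\av{\e^{-a\Lambda}}/r$. Renewal therefore gives
\begin{equation}
 S(a)\equiv T_0(a)+\frac1r=\frac{1}{r\av{1-\e^{-a\Lambda}}}\;,\qquad S(\infty)=\frac{1}{r\Pr(\Lambda>0)}\;.
\end{equation}
Conditional on $\Lambda>0$, the mean of $\Lambda$ is $b=pS(\infty)$. If $\chi$ is the conditional mean of $\e^{-a\Lambda}$, then $S(a)=S(\infty)/(1-\chi)$.

If the process is Markovian with $n$ target states, the conditioned $\Lambda$ is the lifetime of a chain on $n$ states, namely the target chain stopped at the first reset. Applying \eqref{main} and \eqref{pulsed} to pulses with this law gives $\chi\ge(1+ab/n)^{-n}$, which also follows from \cite{OC}. For an arbitrary process, Jensen's inequality gives the limiting form $\chi\ge\e^{-ab}$. Thus, for $1\le n\le\infty$,
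\begin{equation}\label{reset}
 S(a)\ge\frac{S(\infty)}{1-\left(1+apS(\infty)/n\right)^{-n}}\;.
\end{equation}
Equality holds for a process that delivers one of the extremal pulses of section \ref{s:min} at a fixed delay after each restart.

For $n=1$ the conditioned $\Lambda$ is exponential, so \eqref{reset} is always an equality. For diffusion reset to $x_0$, one has $S(\infty)=\e^{\alpha_0|x_0|}/r$ and $p=\frac12\alpha_0\e^{-\alpha_0|x_0|}$ with $\alpha_0=\sqrt{r/D}$ \cite{EM}. Then \eqref{reset} gives $rT_0=(1+2\sqrt{rD}/a)\,\e^{\alpha_0|x_0|}-1$, in agreement with \cite{WEM}.

\subsection{Non-Poissonian resetting of diffusion}

Finally we show that exact additivity is special to Poissonian resetting, even for diffusion on a line with a point sink. Let the particle reset to $x_0>0$ after independent intervals distributed as a positive variable $t_r$ of finite mean. Let $\tau_x$ be the first-passage time of free diffusion over a distance $x$, and set
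\begin{equation}
 F(x)=\Pr(\tau_x<t_r)=\av{\mathrm{erfc}\frac{x}{\sqrt{4Dt_r}}},\qquad M(x)=\av{\min(\tau_x,t_r)}.
\end{equation}
Integrating the diffusion equation for $\Pr(\tau_x>t)$ up to $t_r$ gives $DM''=-F$.

Without resetting, the absorption time has Laplace transform $\e^{-x_0\sqrt{s/D}}/(1+\ell\sqrt{s/D})$, where $\ell=2D/a$ \cite{WEM}. It is therefore distributed as $\tau_{x_0+\eta}$, with $\eta$ exponential of mean $\ell$. With resetting, the MTA is the mean time spent alive in one interval divided by the probability of absorption in it \cite{PR}:
\begin{equation}
 T_0=\frac{\int_0^\infty\e^{-\eta/\ell}M(x_0+\eta)\,\D\eta}{\int_0^\infty\e^{-\eta/\ell}F(x_0+\eta)\,\D\eta}\;.
\end{equation}
Suppose that $T_0=A+B\ell$ for all $\ell>0$. Uniqueness of the Laplace transform gives $M(x)=AF(x)+B\int_{x_0}^xF$ for $x\ge x_0$. Hence $A=M(x_0)/F(x_0)$, which increases strictly with $x_0$, and
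\begin{equation}
 AF''+BF'+F/D=0\qquad\mbox{for }x>x_0\;.
\end{equation}

If this happens at two different values of $x_0$, we can eliminate $F''$ and find that $F$ is a single exponential at large $x$. Since $F$ is analytic for $x>0$ and $F(0)=1$, it follows that $F(x)=\e^{-\alpha x}$ throughout. Now $F(x)$ is the probability that the free displacement at time $t_r$ exceeds $x$ in modulus. The characteristic function of that displacement is therefore $\big\langle\e^{-Dk^2t_r}\big\rangle=\alpha^2/(\alpha^2+k^2)$, so $t_r$ is exponential. Thus the MTA is affine in $1/a$ at two different resetting distances if and only if the resetting is Poissonian.

\section{Conclusion}

We have determined how the MTA of a stationary search is constrained by its mean first-passage time and its mean absorption rate $ap$. The additive law of \cite{WEM} is the first member of the family \eqref{main}, indexed by the number of target states. The last member, \eqref{coth}, applies to every stationary search. As soon as there are two target states, the MTA can exceed the additive prediction by any factor. It can also fall below it, by at most about $17\%$ for two states and about $35\%$ in general.

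The same calculation gives the sharp bound \eqref{decay} on the decay rate. Equation \eqref{two} gives the full range of the MTA at one velocity when $p$ and the MTA at another velocity are known. The bounds can also be read as tests on a mechanism: by \eqref{linear}, any Markovian description of a search needs at least $T_\infty/[T-1/(ap)]$ target states.

Several questions remain. We have not found the analogue of \eqref{two} for finite $n$, and we have not addressed the average and typical survival probabilities for randomly placed searchers studied in \cite{WEM}. Since the optimal searches are irreversible cycles, it would also be interesting to know how much dissipation is needed to undercut the additive law by a given amount.

\end{document}
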